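\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\ord}{ord}

\title{Unit equations with many solutions on modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The equation $x+y=1$ has at most exponentially many non-constant solutions in a group of rational functions on a complex curve, in terms of the rank $r$ of the group modulo constants. Elementary examples have of the order of $r^3$ or $r^4$ solutions. We construct groups with at least $c\,r^6$ solutions. They live on the modular curves $X_0(N)$, and all the solutions are restrictions of a single cross-ratio on a $14$-dimensional moduli space of elliptic K3 surfaces. Whether a polynomial upper bound exists remains open.
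\end{abstract}

\maketitle

All varieties in this text are complex. We write $\HH$ for the upper half-plane, $U$ for the even unimodular lattice of signature $(1,1)$, and $v^2$ for $(v,v)$. Root lattices are negative definite.

\section{Introduction and statement of the results}

We first recall the counting problem for unit equations over function fields and what is known about it. A general reference is the book \cite{EG}.

\subsection{Groups of functions, rank and solutions}

\subsubsection{}
Let $K$ be the function field of a curve and let $G$ be a subgroup of $K^*$ containing $\C^*$. The {\bf rank} of $G$ is the dimension of $(G/\C^*)\otimes\Q$. A {\bf solution} in $G$ is a non-constant function $x\in G$ such that $1-x\in G$. We denote by $\boldsymbol{\mathcal N(r)}$ the largest possible number of solutions in a group of rank at most $r$, the curve being arbitrary.

\subsubsection{}\label{SS:elementary}
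The simplest solutions come from cross-ratios. Let $S\subset\C$ have $r$ elements, and let $G\subset\C(t)^*$ be generated by the constants and the $t-a$ with $a\in S$. Any three of these polynomials satisfy a linear relation. This gives $r(r-1)(r-2)$ solutions.

One gains a factor $r$ by taking for $S$ the group of $r$-th roots of unity. For fixed $c\in S$ there are at least $r/2$ distinct polynomials $(t-a)(t-c/a)$ with $a\in S$. They are pairwise coprime and lie in one pencil. Hence $\mathcal N(r)\gg r^4$. The same exponent appears for cross-ratios of division values of the Weierstrass function, which are modular units \cite{KL}. We know of no larger exponent in the literature.

\subsection{The problem of the number of solutions}
Evertse \cite{Ev} bounded the number of solutions in $S$-units by an exponential function of $|S|$ that does not depend on the curve. The theorem of Evertse and Zannier \cite{EZ} gives a bound in terms of the rank alone:
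$$\mathcal N(r)\le 9^{\,r}.$$
See also \cite{CZ} for related counting results. The problem that concerns us is to
\begin{quote}
{\it determine the growth of $\mathcal N(r)$, and in particular decide whether it is polynomial.}
\end{quote}

For $S$-units in $\Q$, the growth is not polynomial, by a theorem of Erd\H os, Stewart and Tijdeman \cite{EST}. Their proof is a pigeonhole argument among integers of bounded size, and it does not apply over an infinite field of constants. In the neighbouring theorem of de Franchis and Severi, Kani \cite{Ka} obtained superpolynomial growth, but by letting the target curve vary. Here the target $\PP^1\setminus\{0,1,\infty\}$ is fixed.

\subsection{Some definitions and notation}

\subsubsection{}\label{SS:lattice}
Let $n\ge4$ and let
$$\Lambda=U\oplus U\oplus W,$$
where $W$ is an even negative definite lattice of rank $n-2$. Let $\Lambda^\vee$ be the dual lattice. We denote by $\D$ one of the two components of
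$$\big\{[z]\in\PP(\Lambda\otimes\C)\ :\ (z,z)=0,\ (z,\bar z)>0\big\},$$
and by $\Gamma$ the group of isometries of $\Lambda$ that preserve $\D$ and act trivially on $\Lambda^\vee/\Lambda$. The manifold $\D$ has dimension $n$. For a non-zero real vector $v$, the set $H_v=\D\cap v^\perp$ is non-empty exactly when $v^2<0$.

Fix an even integer $B\ge2$. A {\bf mirror} is a hypersurface $H_v$ with $v\in\Lambda^\vee$ and $-B\le v^2<0$. The mirrors form a locally finite family in $\D$.

\begin{definition}
A {\bf modular solution of type $\boldsymbol{(n,B)}$} is a non-constant $\Gamma$-invariant meromorphic function $\lambda$ on $\D$ such that all zeros and poles of $\lambda$ and $1-\lambda$ lie on mirrors.
\end{definition}

\subsection{The results}

\subsubsection{}
The first result turns one modular solution into many solutions on a curve.

\begin{theorem}\label{T:general}
Suppose that a modular solution of type $(n,B)$ exists. Then there is a constant $c>0$ with the following property. For every sufficiently large $r$, there are an integer $N\le r/(B+1)$ and a group of rank at most $r$ in the function field of $X_0(N)$ that contains at least
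$$c\,r^{\,n/2-1}$$
solutions, no two of which are multiplicatively dependent modulo constants.
\end{theorem}

This goes beyond the examples of \S\ref{SS:elementary} as soon as $n>10$.

\begin{proposition}\label{P:K3}
There is a modular solution of type $(14,2)$.
\end{proposition}

Together these two statements give our main result.

\begin{theorem}\label{T:main}
There is a constant $c>0$ such that $\mathcal N(r)\ge c\,r^6$ for all sufficiently large $r$.
\end{theorem}

Thus the elementary examples do not give the true order of growth, and a polynomial upper bound must have degree at least $6$. This falls short of a full solution of the problem: we do not decide whether such an upper bound exists.

\subsubsection{}
Several ingredients have antecedents. Cross-ratios with divisors supported on mirrors occur in the work of Allcock and Freitag \cite{AF} on cubic surfaces and of Kond\=o \cite{Ko} on eight points of the line. They are examples of the automorphic products of Borcherds \cite{Bo}, although we shall not need product expansions. Poor and Yuen \cite{PY} studied Siegel modular forms by restricting them to many modular curves. The divisors that we meet on $X_0(N)$ are the Heegner divisors of Gross, Kohnen and Zagier \cite{GKZ}. Our argument compares two numbers: the number of maps from $X_0(N)$ to $\Gamma\backslash\D$, and the much smaller number of Heegner divisors that these maps can produce from the mirrors.

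\medskip

The paper is organized as follows. Section \ref{S:K3} constructs the modular solution of Proposition \ref{P:K3}. Section \ref{S:rank} restricts a modular solution to modular curves and bounds the rank of the resulting group. Section \ref{S:many} shows that many of the restrictions are distinct, and proves Theorem \ref{T:general}. Section \ref{S:final} discusses what remains to be done.

\section{A modular solution of dimension 14}\label{S:K3}

The function that we construct is the cross-ratio of the four reducible fibres of an elliptic K3 surface.

\subsection{Elliptic K3 surfaces}
Write the K3 lattice as $L=U_0\oplus L_0$, where $L_0=U\oplus U\oplus E_8\oplus E_8$ and $U_0\simeq U$ has a basis $\phi,s$ with $\phi^2=0$, $(\phi,s)=1$, $s^2=-2$.

A {\bf marked elliptic K3 surface} is a K3 surface $Y$ together with an elliptic fibration $Y\to\PP^1$, a section, and an isometry $H^2(Y,\Z)\simeq L$ that sends the classes of the fibre and of the section to $\phi$ and $s$. Its period is a point $[z]\in\PP(L_0\otimes\C)$ with $(z,z)=0$ and $(z,\bar z)>0$.

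We use the following standard consequences of the Torelli theorem and of the surjectivity of the period map (see \cite[Chapters 7, 8 and 11]{Hu}).

\begin{enumerate}
\item[(K1)] Every such point $[z]$ is the period of a marked elliptic K3 surface.
\item[(K2)] The vectors $\delta\in L_0$ with $\delta^2=-2$ and $(\delta,z)=0$ form a finite root system $\Phi_z$. Its irreducible components correspond bijectively to the reducible fibres. The classes of the fibre components that miss the section form a basis of $\Phi_z$.
\item[(K3)] Two marked elliptic K3 surfaces with period $[z]$ are isomorphic as elliptic surfaces, by an isomorphism that matches the markings up to an element of the Weyl group of $\Phi_z$.
\end{enumerate}

\subsection{The cross-ratio of four fibres}
Choose four pairwise orthogonal simple roots $\alpha_1,\dots,\alpha_4$ in one of the summands $E_8$. They span a primitive sublattice $R\simeq A_1^4$ of $L_0$. Its orthogonal complement $\Lambda$ in $L_0$ has the form required in \S\ref{SS:lattice}, with $n=14$. We take $B=2$ and put
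$$\D'=\big\{[z]\in\D\ :\ \Phi_z=\{\pm\alpha_1,\dots,\pm\alpha_4\}\big\}.$$

The complement of $\D'$ in $\D$ is a union of mirrors. Indeed, let $\delta\in L_0\setminus R$ have square $-2$, and write $\delta=\delta_R+v$ with $\delta_R\in R^\vee$ and $v\in\Lambda^\vee$. We have $v\neq0$ because $R$ is primitive, and $v^2=-2-\delta_R^2\ge-2$. Hence $\D\cap\delta^\perp=H_v$ is either empty or a mirror.

Let $[z]\in\D'$. By (K1) and (K2), it is the period of a surface with exactly four reducible fibres. The $i$-th one has a component of class $\pm\alpha_i$. Let $t_1,\dots,t_4\in\PP^1$ be the four distinct points under these fibres, and put
$$\lambda([z])=\frac{(t_1-t_3)(t_2-t_4)}{(t_1-t_4)(t_2-t_3)}\in\C\setminus\{0,1\}.$$
This is well defined by (K3), since the Weyl group of $\Phi_z$ only changes the signs of the $\alpha_i$.

\begin{lemma}\label{L:mero}
The function $\lambda$ is $\Gamma$-invariant and holomorphic on $\D'$. It extends meromorphically to $\D$.
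\end{lemma}

\begin{proof}
An element of $\Gamma$ acts trivially on $\Lambda^\vee/\Lambda$, so it extends to an isometry of $L$ that is the identity on $U_0\oplus R$. Composing a marking with this isometry changes neither the fibration nor the numbering of the four fibres. This proves the invariance.

By the local Torelli theorem, a small neighbourhood of a point of $\D'$ carries a family of marked K3 surfaces with the given periods. The line bundles of the fibre, of the section, and of the four fibre components that miss the section extend to this family. Their higher cohomology vanishes on the central surface, so their sections extend too. The fibration and these five curves therefore deform holomorphically, and so do the points $t_i$.

By the great Picard theorem in several variables \cite[\S6.3]{Kob}, a holomorphic map from the complement of a smooth hypersurface to $\PP^1\setminus\{0,1,\infty\}$ extends to a holomorphic map to $\PP^1$. So $\lambda$ is meromorphic outside an analytic subset of codimension at least $2$ in $\D$. Levi's extension theorem concludes the proof.
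\end{proof}

\begin{lemma}\label{L:nonconst}
The function $\lambda$ is not constant.
\end{lemma}

\begin{proof}
Let $q$ be a binary quartic form with four distinct roots $t_1,\dots,t_4$. Let $p_0,p_1,p_2$ be general binary quartic forms, and consider the Weierstrass equation
$$y^2=x^3+p_2\,x^2+p_1\,q\,x+p_0\,q^2$$
over $\PP^1$. Its coefficients have degrees $4$, $8$ and $12$. A Weierstrass surface is smooth along its zero section. By Bertini's theorem, this one is also smooth elsewhere, except at the four base points $x=y=q=0$. These are ordinary double points, since $p_1^2-4p_0p_2$ does not vanish at the $t_i$. The minimal resolution is thus an elliptic K3 surface with exactly four reducible fibres. They lie over the $t_i$, and each has two components.

The four exceptional curves span a copy of $A_1^4$ in the orthogonal complement of the fibre and the section, a lattice isomorphic to $L_0$. The only proper even overlattice of $A_1^4$ is $D_4$, and (K2) excludes it. So this copy is primitive. By \cite[Theorem 1.14.4]{Ni}, any two primitive embeddings of $A_1^4$ in $L_0$ differ by an isometry of $L_0$. We may therefore choose the marking so that the exceptional curves have classes $\alpha_1,\dots,\alpha_4$. After composing, if necessary, with the isometry that is $-1$ on one summand $U$ of $\Lambda$ and the identity on its complement, the period lies in $\D'$.

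Hence $\lambda$ takes every value in $\C\setminus\{0,1\}$.
\end{proof}

Since $\lambda$ omits $0$, $1$ and $\infty$ on $\D'$, Lemmas \ref{L:mero} and \ref{L:nonconst} prove Proposition \ref{P:K3}.

\section{Restriction to modular curves}\label{S:rank}

In this section and the next, $\lambda$ is any modular solution of type $(n,B)$.

\subsection{The divisor of a modular solution}
We use Eichler's criterion \cite[Proposition 3.3]{GHS} in the following form: since $\Lambda$ contains $U\oplus U$, two primitive vectors of $\Lambda^\vee$ with the same square and the same class modulo $\Lambda$ lie in one $\Gamma$-orbit.

\begin{lemma}\label{L:div}
Let $\psi$ be $\lambda$ or $1-\lambda$. There is a function $m:\Q_{<0}\times\Lambda^\vee/\Lambda\to\Z$, with $m(\nu,\gamma)=0$ for $\nu<-B$, such that
$$\operatorname{div}\psi=\frac12\sum_{v\in\Lambda^\vee,\ v^2<0}m(v^2,v+\Lambda)\,H_v .$$
\end{lemma}

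\begin{proof}
Let $o(\nu,\gamma)$ be the order of $\psi$ along $H_v$, where $v$ is a primitive vector of $\Lambda^\vee$ of square $\nu$ and class $\gamma$. Put $o(\nu,\gamma)=0$ if there is no such vector. This is well defined by Eichler's criterion. It vanishes for $\nu<-B$, and $o(\nu,-\gamma)=o(\nu,\gamma)$.

With $\mu$ the M\"obius function, put
$$m(\nu,\gamma)=\sum_{j\ge1}\mu(j)\,o(j^2\nu,j\gamma).$$
This sum is finite, and $\sum_{j\ge1}m(j^2\nu,j\gamma)=o(\nu,\gamma)$. The formula follows.
\end{proof}

\subsection{The curves}

\subsubsection{}\label{SS:tube}
Write $\Lambda=U\oplus\Lambda_1$, where $\Lambda_1=U\oplus W$ has signature $(1,n-1)$. Let $e,e'$ be isotropic generators of the first summand, with $(e,e')=1$. For $Z\in\Lambda_1\otimes\C$ put
$$z(Z)=e-\tfrac12Z^2\,e'+Z .$$
For a suitable component $\mathcal C$ of the positive cone of $\Lambda_1\otimes\R$, the map $Z\mapsto[z(Z)]$ identifies the tube $\{\operatorname{Im}Z\in\mathcal C\}$ with $\D$.

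We write the vectors of $\Lambda^\vee$ as $v=ae+be'+w$, with $a,b\in\Z$ and $w\in\Lambda_1^\vee$. Then
\begin{equation}\label{E:pairing}
v^2=2ab+w^2,\qquad -\big(v,z(Z)\big)=\tfrac a2Z^2-(w,Z)-b .
\end{equation}

The group $\Gamma$ contains the reflection that exchanges $e$ and $e'$. For $t\in\Lambda_1$ it also contains the translation $Z\mapsto Z+t$, which acts on $\Lambda^\vee$ by
\begin{equation}\label{E:transl}
ae+be'+w\longmapsto ae+\big(b-(w,t)-\tfrac a2t^2\big)e'+(w+at).
\end{equation}

\subsubsection{}
Let $\xi\in\Lambda_1\cap\mathcal C$. Its {\bf level} is the positive integer $N=\xi^2/2$. We call $\xi$ {\bf admissible} if the curve
$$\HH\longrightarrow\D,\qquad\tau\longmapsto[z(\tau\xi)]$$
is not contained in a mirror. In that case
$$x_\xi(\tau)=\lambda\big([z(\tau\xi)]\big)$$
is a meromorphic function on $\HH$, not identically $0$ or $1$.

\begin{lemma}\label{L:inv}
If $\xi$ is admissible of level $N$, then $x_\xi$ is invariant under $\Gamma_0(N)$.
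\end{lemma}

\begin{proof}
Let $M=\Z e\oplus\Z e'\oplus\Z\xi$. Its dual consists of the vectors
$$u=ae+be'+\frac{k}{2N}\,\xi,\qquad a,b,k\in\Z .$$
To $u$ we attach the binary form and the discriminant
$$Q_u(X,Y)=aNX^2-kXY-bY^2,\qquad\Delta=k^2+4Nab .$$
Then $u^2=\Delta/2N$ and $(u,z(\tau\xi))=-Q_u(\tau,1)$.

Let $g\in\Gamma_0(N)$. The substitution $Q\mapsto Q\circ g^{-1}$ preserves this set of forms, the discriminant, and the class of $k$ modulo $2N$. It thus defines an isometry $\tilde g$ of $M\otimes\Q$ such that $\tilde gu-u\in M$ for all $u\in M^\vee$. Extend $\tilde g$ by the identity on $M^\perp$. The orthogonal projection of $\Lambda^\vee$ to $M\otimes\Q$ lies in $M^\vee$, so $\tilde gv-v\in M\subset\Lambda$ for all $v\in\Lambda^\vee$. Hence $\tilde g$ preserves $\Lambda$ and acts trivially on $\Lambda^\vee/\Lambda$.

The vector $z(\tau\xi)$ lies in $M\otimes\C$, and the formula for $(u,z(\tau\xi))$ shows that $\tilde g\,[z(\tau\xi)]=[z((g\tau)\xi)]$. In particular $\tilde g$ preserves $\D$. So $\tilde g\in\Gamma$, and $x_\xi(g\tau)=x_\xi(\tau)$.
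\end{proof}

\subsection{The rank}

\begin{proposition}\label{P:rank}
Fix $N\ge1$. The functions $x_\xi$ and $1-x_\xi$, for all admissible $\xi$ of level $N$, are rational functions on $X_0(N)$. Together with the constants, they generate a group $G_N$ of rank at most $(B+1)N$.
\end{proposition}

\begin{proof}
Let $I_N$ be the set of pairs $(\Delta,\kappa)\in\Z\times\Z/2N\Z$ such that
$$-2BN\le\Delta<0,\qquad\Delta\equiv\kappa^2\pmod{4N}.$$
For each $\kappa$ there are $B/2$ values of $\Delta$, so $|I_N|=BN$.

For $(\Delta,\kappa)\in I_N$, let $P_{\Delta,\kappa}$ be the divisor on $\HH$ whose multiplicity at $\tau$ is the number of triples $(a,b,k)\in\Z^3$ with
$$k^2+4Nab=\Delta,\qquad k\equiv\kappa\pmod{2N},\qquad aN\tau^2-k\tau-b=0 .$$
These divisors do not depend on $\xi$. Their supports are finite modulo $\Gamma_0(N)$, because there are finitely many classes of binary forms of a given negative discriminant.

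Let $\psi$ and $m$ be as in Lemma \ref{L:div}, and put $\psi_\xi(\tau)=\psi([z(\tau\xi)])$. Let $v=ae+be'+w\in\Lambda^\vee$ satisfy $-B\le v^2<0$, and put $k=(w,\xi)\in\Z$. By \eqref{E:pairing}, the equation of $H_v$ restricts on our curve to the real polynomial $aN\tau^2-k\tau-b$. This polynomial is non-zero because $\xi$ is admissible. It has a root in $\HH$ exactly when $\Delta=k^2+4Nab$ is negative, and the root is then simple. If $w_\perp$ denotes the projection of $w$ to the negative definite space $\xi^\perp$, we have
$$v^2=\frac{\Delta}{2N}+w_\perp^2 .$$

For $\Delta<0$ and $k\in\Z$, define the finite sum
$$c_\xi(\Delta,k)=\frac12\sum_{w\in\Lambda_1^\vee,\ (w,\xi)=k}m\Big(\frac\Delta{2N}+w_\perp^2,\ w+\Lambda\Big).$$
It vanishes for $\Delta<-2BN$. The substitution $w\mapsto w+\xi$ shows that it depends on $k$ only modulo $2N$. Grouping the terms in Lemma \ref{L:div} according to $(a,b,k)$, we obtain
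\begin{equation}\label{E:Heegner}
\operatorname{div}\psi_\xi=\sum_{(\Delta,\kappa)\in I_N}c_\xi(\Delta,\kappa)\,P_{\Delta,\kappa}\qquad\text{on }\HH .
\end{equation}

By Lemma \ref{L:inv} and \eqref{E:Heegner}, the function $x_\xi$ descends to $\Gamma_0(N)\backslash\HH$ and takes the values $0,1,\infty$ at only finitely many points of this curve. By the great Picard theorem it is meromorphic at the cusps. Hence it is a rational function on $X_0(N)$.

By \eqref{E:Heegner} again, the divisors on $\HH$ of the elements of $G_N$ span a $\Q$-vector space of dimension at most $BN$. The elements with trivial divisor on $\HH$ form a group whose rank is at most the number of cusps. With $\varphi$ denoting Euler's function, this number is
$$\sum_{d\mid N}\varphi\big(\gcd(d,N/d)\big)\le\sum_{d\mid N}\varphi(d)=N .\qedhere$$
\end{proof}

\section{Groups with many solutions}\label{S:many}

It remains to show that many vectors $\xi$ of the same level give different functions $x_\xi$. We do this by recovering $\xi$ from the positions of $n$ zeros or poles of $x_\xi$, when the direction of $\xi$ lies in a fixed open set.

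\subsection{Separating the restrictions}

\begin{lemma}\label{L:mirror}
There is a vector $v_0=ae+b_0e'+w_0\in\Lambda^\vee$, with $a\ne0$ and $-B\le v_0^2<0$, such that $\lambda$ has non-zero order along $H_{v_0}$.
\end{lemma}

\begin{proof}
Since $n\ge4$, a $\Gamma$-invariant holomorphic function on $\D$ is constant (Koecher's principle, see \cite{BB}). So $\lambda$ has a pole along some mirror $H_v$, with $v=ae+be'+w$, and also along all its images under $\Gamma$. If $a=b=0$, then $w\neq0$, and a translation \eqref{E:transl} makes $b$ non-zero. If $a=0$ and $b\neq0$, we exchange $e$ and $e'$.
\end{proof}

Let $\mathcal H=\{\eta\in\mathcal C:\eta^2=2\}$.

\begin{proposition}\label{P:sep}
There is a non-empty open subset $\Omega\subset\mathcal H$ with the following properties.
\begin{enumerate}
\item For $\eta\in\Omega$, the curve $\sigma\mapsto[z(\sigma\eta)]$ is not contained in a mirror, and the function $F_\eta(\sigma)=\lambda([z(\sigma\eta)])$ on $\HH$ is not constant.
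\item A point $\eta\in\Omega$ is determined by the support of the divisor of $F_\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $v=ae+be'+w\in\Lambda^\vee$ and $\eta\in\mathcal H$, put
$$q_{v,\eta}(\sigma)=-\big(v,z(\sigma\eta)\big)=a\sigma^2-(w,\eta)\,\sigma-b .$$
Fix a point $\eta_0\in\mathcal H$ that lies on no rational hyperplane of $\Lambda_1\otimes\R$. Let $\pi$ be the orthogonal projection of $\Lambda_1\otimes\R$ to the negative definite space $\eta_0^\perp$. The discriminant of $q_{v,\eta_0}$ is
\begin{equation}\label{E:disc}
(w,\eta_0)^2+4ab=2\big(v^2-\pi(w)^2\big).
\end{equation}

{\it Choice of $n$ mirrors.} Let $v_0$ be given by Lemma \ref{L:mirror}. Its translates \eqref{E:transl} have the same square and the same coefficient $a\ne0$, and $\lambda$ has non-zero order along the corresponding mirrors. Their components in $\Lambda_1^\vee$ run through $w_0+a\Lambda_1$. Put
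$$E=\big\{w\in w_0+a\Lambda_1\ :\ |\pi(w)^2|<|v_0^2|\big\}.$$
By Kronecker's theorem, $\Lambda_1+\R\eta_0$ is dense in $\Lambda_1\otimes\R$. So $\pi(E)$ is dense in an open ball of $\eta_0^\perp$.

It follows that $E$ spans $\Lambda_1\otimes\R$. Otherwise $E$ would lie in a rational hyperplane. This hyperplane does not contain $\eta_0$, so $\pi$ maps it isomorphically onto $\eta_0^\perp$, and $\pi(E)$ would be discrete.

We may thus choose translates $v_1,\dots,v_n$ of $v_0$ whose components $w_1,\dots,w_n$ belong to $E$ and form a basis of $\Lambda_1\otimes\R$. By \eqref{E:disc}, each polynomial $q_{v_j,\eta_0}$ has a root $\sigma_j\in\HH$.

{\it No other mirror passes through $[z(\sigma_j\eta_0)]$.} Let $v'=a'e+b'e'+w'\in\Lambda^\vee$ be orthogonal to $z(\sigma_j\eta_0)$. The real polynomial $q_{v',\eta_0}$ has degree at most $2$ and vanishes at the non-real point $\sigma_j$. Hence it equals $(a'/a)\,q_{v_j,\eta_0}$. In particular, the rational vector $w'-(a'/a)w_j$ is orthogonal to $\eta_0$, so it is zero. Comparing constant terms, we get $v'=(a'/a)v_j$.

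{\it Conclusion.} The mirrors are locally finite. We can therefore find discs $V_j\subset\HH$ around the $\sigma_j$ and a neighbourhood $\Omega$ of $\eta_0$ in $\mathcal H$ such that, for all $\eta\in\Omega$ and all $j$:
\begin{itemize}
\item for $\sigma\in V_j$, the point $[z(\sigma\eta)]$ lies on no mirror other than $H_{v_j}$;
\item the polynomial $q_{v_j,\eta}$ has a root $\sigma_j(\eta)$ in $V_j$.
\end{itemize}
Then $F_\eta$ has exactly one zero or pole in $V_j$, namely $\sigma_j(\eta)$. This proves (1). Moreover
$$(w_j,\eta)=2a\,\operatorname{Re}\sigma_j(\eta)\qquad(j=1,\dots,n).$$
Since the $w_j$ form a basis, these numbers determine $\eta$. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{T:general}}
The set
$$\{\rho\,\eta\ :\ \eta\in\Omega,\ 0<\rho<1\}$$
is open and non-empty in $\Lambda_1\otimes\R\simeq\R^n$. So there is a constant $c_1>0$ such that, for every large integer $T$, its dilation by $\sqrt T$ contains at least $c_1T^{n/2}$ points $\xi$ of $\Lambda_1$. Their levels lie in $\{1,\dots,T\}$. Hence there is an integer $N\le T$ such that
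$$\Xi=\big\{\xi\in\Lambda_1\ :\ \xi/\sqrt N\in\Omega\big\}$$
has at least $c_1T^{n/2-1}$ elements.

Let $\xi\in\Xi$ and put $\eta=\xi/\sqrt N$. By Proposition \ref{P:sep}, the vector $\xi$ is admissible of level $N$, and
$$x_\xi(\tau)=F_\eta\big(\sqrt N\,\tau\big)$$
is not constant. So $x_\xi$ is a solution in the group $G_N$ of Proposition \ref{P:rank}.

By Proposition \ref{P:sep} again, the divisors of the $x_\xi$, for $\xi\in\Xi$, have pairwise distinct supports. Two non-constant functions that are multiplicatively dependent modulo constants have divisors with the same support. Thus the $x_\xi$ are distinct, and no two of them are dependent.

Finally, $G_N$ has rank at most $(B+1)T$. Taking $T=\lfloor r/(B+1)\rfloor$ proves Theorem \ref{T:general}. With Proposition \ref{P:K3}, the case $(n,B)=(14,2)$ gives Theorem \ref{T:main}. \qed

\section{Remarks and comments}\label{S:final}

\subsection{On the existence of a polynomial bound}
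By Theorem \ref{T:general}, a bound $\mathcal N(r)=O(r^A)$ would force every modular solution to have dimension $n\le2A+2$. Conversely, modular solutions of unbounded dimension would show that $\mathcal N(r)$ is not polynomially bounded. We know of no modular solution with $n>14$. Moduli spaces of polarized K3 surfaces have dimension at most $19$, so they cannot by themselves give unbounded exponents in this way.

\subsection{On the rank and the number of zeros and poles}
Theorem \ref{T:main} is a statement about the rank. The divisors $P_{\Delta,\kappa}$ usually consist of many points of $X_0(N)$, and $G_N$ is in general a small subgroup of the group of all units supported on these points and the cusps. We therefore do not obtain the exponent $6$ for the number of $S$-unit solutions in terms of $|S|$. The genus of our curves also grows with $r$, and we make no claim about a fixed curve.

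\subsection{On polylogarithms}
Functional equations of the polylogarithm of weight $k$ are governed by linear relations among the tensors
$$x^{\otimes(k-2)}\otimes\big(x\wedge(1-x)\big),$$
see \cite{Za,Ga}. For solutions $x$ in a group of rank $r$, taken modulo constants, these tensors lie in a space of dimension at most $r^k$. A modular solution with $n>2k+2$ therefore forces linear relations among them. These relations involve pairwise multiplicatively independent arguments, unlike the inversion and distribution relations. With $n=14$ this reaches only $k\le5$, a range in which functional equations are already known. Modular solutions of unbounded dimension would give such relations in every weight.

\begin{thebibliography}{GHS}

\bibitem[AF]{AF} D. Allcock and E. Freitag, {\it Cubic surfaces and Borcherds products}, Comment. Math. Helv. {\bf 77} (2002).

\bibitem[BB]{BB} W. L. Baily and A. Borel, {\it Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. {\bf 84} (1966).

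\bibitem[Bo]{Bo} R. E. Borcherds, {\it Automorphic forms with singularities on Grassmannians}, Invent. Math. {\bf 132} (1998).

\bibitem[CZ]{CZ} P. Corvaja and U. Zannier, {\it An $abcd$ theorem over function fields and applications}, Bull. Soc. Math. France {\bf 139} (2011).

\bibitem[EST]{EST} P. Erd\H os, C. L. Stewart and R. Tijdeman, {\it Some diophantine equations with many solutions}, Compositio Math. {\bf 66} (1988).

\bibitem[Ev]{Ev} J.-H. Evertse, {\it On equations in two $S$-units over function fields of characteristic $0$}, Acta Arith. {\bf 47} (1986).

\bibitem[EG]{EG} J.-H. Evertse and K. Gy\H ory, {\it Unit Equations in Diophantine Number Theory}, Cambridge University Press, 2015.

\bibitem[EZ]{EZ} J.-H. Evertse and U. Zannier, {\it Linear equations with unknowns from a multiplicative group in a function field}, Acta Arith. {\bf 133} (2008).

\bibitem[Ga]{Ga} H. Gangl, {\it Functional equations for higher logarithms}, Selecta Math. {\bf 9} (2003).

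\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek and G. K. Sankaran, {\it Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra {\bf 322} (2009).

\bibitem[GKZ]{GKZ} B. Gross, W. Kohnen and D. Zagier, {\it Heegner points and derivatives of $L$-series. II}, Math. Ann. {\bf 278} (1987).

\bibitem[Hu]{Hu} D. Huybrechts, {\it Lectures on K3 Surfaces}, Cambridge University Press, 2016.

\bibitem[Ka]{Ka} E. Kani, {\it Bounds on the number of non-rational subfields of a function field}, Invent. Math. {\bf 85} (1986).

\bibitem[Kob]{Kob} S. Kobayashi, {\it Hyperbolic Complex Spaces}, Springer, 1998.

\bibitem[Ko]{Ko} S. Kond\=o, {\it The moduli space of 8 points on $\PP^1$ and automorphic forms}, in {\it Algebraic Geometry}, Contemp. Math. {\bf 422}, Amer. Math. Soc., 2007.

\bibitem[KL]{KL} D. Kubert and S. Lang, {\it Modular Units}, Springer, 1981.

\bibitem[Ni]{Ni} V. V. Nikulin, {\it Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. {\bf 14} (1980).

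\bibitem[PY]{PY} C. Poor and D. S. Yuen, {\it Restriction of Siegel modular forms to modular curves}, Bull. Austral. Math. Soc. {\bf 65} (2002).

\bibitem[Za]{Za} D. Zagier, {\it Polylogarithms, Dedekind zeta functions and the algebraic $K$-theory of fields}, in {\it Arithmetic Algebraic Geometry}, Progr. Math. {\bf 89}, Birkh\"auser, 1991.

\end{thebibliography}

\end{document}
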